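# Proper scoring rules that reliably distinguish distributions on compact spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** A strictly proper kernel score can assign almost the same expected score to two very different distributions. We determine how far any proper scoring rule can avoid this. On a compact metric space, a proper scoring rule whose divergence dominates the squared Wasserstein distance exists if and only if Talagrand's functional $\gamma_2$ is finite, and the smallest range of such a rule is of order $\gamma_2^2$. We also find the best discrimination at every resolution and characterize when the rule can be continuous. General rules are limited by the logarithms of the packing numbers, whereas kernel scores are limited by the packing numbers themselves. On $\mathbb R^d$ and on closed Riemannian manifolds, optimal transport gives an explicit rule that extends the continuous ranked probability score. On the $d$-sphere its divergence lies between $W^2/(2d)$ and $2\pi W$, where $W$ is the Wasserstein distance, and the lower bound is optimal up to a universal constant.

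## 1 Introduction

Forecasts that take the form of probability distributions are ranked by proper scoring rules, see Gneiting and Raftery (2007). For multivariate and spherical outcomes, the usual choices are kernel scores such as the energy score. Steinwart and Ziegel (2017) showed that the score of a bounded kernel is strictly proper exactly when the kernel is characteristic. They also showed that this guarantees little: if the space of measures is infinite dimensional, a forecast at maximal total variation distance from the truth can receive an arbitrarily small expected penalty.

One may hope that a small penalty at least forces a small Wasserstein distance $W$. For kernel scores, this holds only with a curse of dimensionality. In dimension $d$, the known lower bounds on the penalty have the form $W^q$, and $q\ge d$ is necessary, see Vayer and Gribonval (2023) and Modeste and Dombry (2024). The Wasserstein distance to the observation is not itself a proper score, see Bellemare et al. (2017). The logarithmic score satisfies Pinsker's inequality, but it needs densities and so does not apply to ensemble forecasts. In this paper we determine which part of these limitations is due to kernels and which part is due to propriety.

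Let $\mathcal M_1(X)$ be the set of probability measures on a measurable space $X$. A *scoring rule* on $X$ is a map $S:\mathcal M_1(X)\times X\to\mathbb R$ such that $S(Q,\cdot)$ is $P$-integrable for all $P,Q\in\mathcal M_1(X)$. Its *divergence*
$$D_S(P,Q):=\int S(Q,x)\,dP(x)-\int S(P,x)\,dP(x)$$
is the expected penalty for forecasting $Q$ when $P$ is true. The rule is *proper* if $D_S\ge0$, and *strictly proper* if, in addition, $D_S(P,Q)>0$ for $P\neq Q$. We write $\operatorname{osc}S:=\sup S-\inf S$.

Now let $(X,\rho)$ be a compact metric space. The Wasserstein distance of order one is
$$W(P,Q):=\sup\Bigl\{\int f\,d(P-Q): f \text{ is 1-Lipschitz}\Bigr\}.$$
A sequence of non-empty sets $T_n\subset X$ is *admissible* if $|T_0|=1$ and $|T_n|\le 2^{2^n}$. Talagrand's functional is
$$\gamma_2(X):=\inf\ \sup_{x\in X}\ \sum_{n\ge0}2^{n/2}\rho(x,T_n),\tag{1}$$
where the infimum is over admissible sequences. Throughout, $c$ and $C$ denote positive universal constants.

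**Theorem 1.1.** *For a compact metric space $X$ the following statements are equivalent:*

*i) There is a scoring rule $S$ on $X$ with $D_S(P,Q)\ge W(P,Q)^2$ for all $P,Q\in\mathcal M_1(X)$.*

*ii) $\gamma_2(X)<\infty$.*

*Every rule as in i) has $\operatorname{osc}S\ge c\gamma_2(X)^2$. If ii) holds, there is a rule as in i) that is invariant under all isometries of $X$ and satisfies*
$$\operatorname{osc}S\le C\gamma_2(X)^2,\qquad \operatorname{Var}_P\bigl(S(Q,\cdot)-S(P,\cdot)\bigr)\le C\gamma_2(X)^2D_S(P,Q).\tag{2}$$

Any rule as in *i)* is strictly proper. By (2) and Chebyshev's inequality, the mean score of $n$ independent observations from $P$ fails to rank $P$ above $Q$ with probability at most $C\gamma_2(X)^2/(nW(P,Q)^2)$. Condition *ii)* holds for all compact manifolds and for many infinite dimensional spaces. The curse of dimensionality is therefore not forced by propriety.

Section 2 collects the tools. In Section 3 we determine the optimal discrimination at each resolution, treat continuous rules, and compare with kernel scores. In Section 4 we construct an explicit rule from optimal transport and show that it is optimal on Euclidean balls, spheres and tori. Section 5 contains the proofs.

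## 2 Preliminaries

The *entropy* of a proper scoring rule $S$ is the concave function
$$H_S(P):=\int S(P,x)\,dP(x)=\min_Q\int S(Q,x)\,dP(x).$$
If $P'$ is a random probability measure with finitely many values and mean $P$, then
$$\mathbb E\,D_S(P',P)=H_S(P)-\mathbb E\,H_S(P').\tag{3}$$
We measure discrimination by the smallest penalty for an error of size $\varepsilon$,
$$\omega_S(\varepsilon):=\inf\{D_S(P,Q):W(P,Q)\ge\varepsilon\}.$$
The function $D_S(\cdot,Q)$ is convex and vanishes at $Q$. If $W(P,Q)\ge\varepsilon$, evaluating it at the point of the segment $[Q,P]$ at distance $\varepsilon$ from $Q$ gives $D_S(P,Q)\ge\omega_S(\varepsilon)W(P,Q)/\varepsilon$. Hence, for all $P,Q$ and $0<\varepsilon\le\operatorname{diam}X$,
$$D_S(P,Q)\ge\omega_S(\varepsilon)\Bigl(\frac{W(P,Q)}{\varepsilon}-1\Bigr).\tag{4}$$

A set is *$r$-separated* if its distinct points have distance at least $r$. The packing number $N(r)$ is the largest cardinality of such a subset of $X$. For a finite $r$-separated set $T$ with $|T|\ge2$,
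$$\gamma_2(T)^2\ge\tfrac12r^2\log_2|T|.\tag{5}$$
To see this, keep only the last term of (1) for which the cardinality bound on $T_n$ is less than $|T|$.

We use the following description of $\gamma_2$ by separated trees, see Talagrand (2021, Section 3.1). That book defines $\gamma_2$ by partitions, which gives a quantity equivalent to (1) and no smaller.

**Theorem 2.1** (Talagrand). *Let $T$ be a finite metric space with $|T|\ge2$. There are a finite rooted tree whose leaves are distinct points of $T$, and numbers $r_A>0$ attached to its inner nodes $A$, with the following properties:*

*i) Leaves below different children of $A$ have distance at least $r_A$.*

*ii) If the inner node $B$ is a child of $A$, then $r_B\le r_A/4$.*

*iii) Along every path from the root to a leaf, $\sum_Ar_A\sqrt{\log K_A}\ge c\gamma_2(T)$, where $K_A$ is the number of children of $A$.*

We also need a standard estimate for binomial variables. If $Z_1,\dots,Z_K$ are independent, each is a sum of $n$ independent symmetric signs, and $\log K\le n$, then
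$$\mathbb E\max_jZ_j\ge c\sqrt{n\log K}.\tag{6}$$

## 3 New Characterizations

In this section $X$ is a compact metric space with at least two points, unless stated otherwise. Continuity of a scoring rule means joint continuity, with the weak topology on $\mathcal M_1(X)$.

### 3.1 General results

The first result applies whether or not $\gamma_2(X)$ is finite.

**Theorem 3.1.** *Let $T\subset X$ be $r$-separated with $|T|\ge2$.*

*i) Every proper scoring rule with $\operatorname{osc}S\le1$ satisfies*
$$\omega_S(\varepsilon)\le C\,\varepsilon^2/\gamma_2(T)^2,\qquad 0<\varepsilon\le cr.$$

*ii) If $T$ is a maximal $r$-separated set, there is a continuous proper scoring rule with $\operatorname{osc}S\le1$ and*
$$\omega_S(\varepsilon)\ge c\,\varepsilon^2/\gamma_2(T)^2,\qquad \varepsilon\ge4r.$$

This determines the best achievable $\omega_S(\varepsilon)$ on every compact metric space, up to universal factors in the value and in the argument. It also shows that no bounded rule improves on the exponent 2 in Theorem 1.1. The next result decides when this exponent is attained by a continuous rule.

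**Theorem 3.2.** *The following statements are equivalent:*

*i) There is a continuous scoring rule on $X$ with $D_S\ge W^2$.*

*ii) The closed balls of $X$ satisfy $\sup_x\gamma_2(B(x,r))\to0$ as $r\to0$.*

*iii) The series in (1) converges uniformly on $X$ for some admissible sequence.*

For subsets of a Hilbert space, the conditions in Theorems 1.1 and 3.2 are those for sample boundedness and sample continuity of the canonical Gaussian process.

The same argument shows that the failure in total variation found by Steinwart and Ziegel (2017, Theorem 3.7) is shared, in the following form, by all proper scoring rules.

**Corollary 3.3.** *Let $X$ be a measurable space with an infinite $\sigma$-algebra and let $S$ be a proper scoring rule on $X$. Then there is an $\varepsilon>0$ with*
$$\inf\{D_S(P,Q):\|P-Q\|_{\mathrm{TV}}\ge\varepsilon\}=0.$$

Finiteness of the expected scores is needed here, as the logarithmic score on a countable set shows.

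Several ideas in the proofs come from earlier work. Martingales as obstructions to uniform convexity go back to Pisier (1975). Srebro et al. (2011) related them to online learning, and Kleinberg et al. (2019) studied online learning on metric spaces through covering numbers. Neyman (2013) determined the maximal variation of martingales of probability measures in total variation, and our Lemma 5.1 rests on an analogue for $W$. The rule in Lemma 5.4 combines chaining bounds for $W$, as in Dudley (1969), with a multiscale entropy of the kind used by Bubeck et al. (2018).

### 3.2 Comparison with kernel scores

The score of a bounded measurable kernel with mean embedding $\Phi$ has divergence $\frac12\|\Phi(P)-\Phi(Q)\|^2$, see Steinwart and Ziegel (2017, Theorem 1.1). The next proposition adapts the sampling argument of Vayer and Gribonval (2023).

**Proposition 3.4.** *Let $\varepsilon>0$ satisfy $N(4\varepsilon)\ge2$.*

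*i) Every kernel score with $\operatorname{osc}S\le1$ has $\omega_S(\varepsilon)\le2/N(4\varepsilon)$.*

*ii) Let $S(Q,x)=\int s(z,x)\,dQ^m(z)$ be proper, where $s:X^m\times X\to[0,1]$ is measurable. Then $\omega_S(\varepsilon)\le3m^2/N(4\varepsilon)$.*

Part *ii)* covers the fair ensemble scores of Ferro (2014). It identifies the price of reliable discrimination. Our rules evaluate any given forecast, including a finite ensemble, but in general they have no bounded unbiased estimator based on a few draws from the forecast.

The gap between Theorem 1.1 and Proposition 3.4 can be exponential. Suppose that the outcome is a whole field on the globe, and let $X$ be the unit ball of a Hölder space of non-integer order $\alpha>1$ on $\mathbb S^2$, with the supremum metric. Then $\log N(r)\asymp r^{-2/\alpha}$ by Kolmogorov and Tikhomirov (1959). Optimal coverings give $\sup_x\rho(x,T_n)=O(2^{-n\alpha/2})$, so Theorem 3.2 provides a continuous rule with $\omega_S(\varepsilon)\ge\varepsilon^2$. For every bounded kernel score, $\omega_S(\varepsilon)$ is exponentially small in $\varepsilon^{-2/\alpha}$.

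## 4 Scoring rules on spaces with additional structure

On Euclidean spaces and manifolds there is a rule that needs no choice of nets. We consider two settings, each consisting of a probability space $(U,\nu)$ and a function $b:U\times X\to\mathbb R$.

- **(E)** $X=\mathbb R^d$, $U$ is the open unit ball, $\nu$ is uniform, and $b(u,x)=\langle u,x\rangle$. All measures on $X$ are assumed to have a finite first moment.
- **(M)** $X=U$ is a closed connected smooth Riemannian manifold of dimension $d$ with geodesic distance $\rho$, $\nu$ is the normalized volume, and $b(u,x)=-\rho(u,x)^2/2$.

By McCann (1995, 2001), each $Q$ is the image of $\nu$ under a $\nu$-almost surely unique map $\tau_Q$ of the following form. In (E), $\tau_Q=\nabla\varphi_Q$ with $\varphi_Q$ convex. In (M), $\tau_Q(u)=\exp_u\nabla\varphi_Q(u)$, where $\varphi_Q$ is a real-valued supremum of functions $b(\cdot,x)-a$, and $\nabla\varphi_Q(u)$ is almost surely the initial vector of the unique minimal geodesic to $\tau_Q(u)$.

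In both cases $\varphi_Q$ is unique up to a constant. It is also integrable: in (M) it is Lipschitz, and in (E) it lies between an affine function and $\varphi_Q(0)+\langle\nabla\varphi_Q(u),u\rangle$. We normalize it by $\int\varphi_Q\,d\nu=0$.

**Definition 4.1.** The *transport score* is
$$S_*(Q,x):=\sup_{u\in U}\bigl(b(u,x)-\varphi_Q(u)\bigr).$$
We write $D_*$ for its divergence and $H_*$ for its entropy.

The map $\tau_Q$ satisfies the usual optimality relation
$$S_*(Q,\tau_Q(u))+\varphi_Q(u)=b(u,\tau_Q(u))\qquad\text{for $\nu$-almost all }u.\tag{7}$$
For an ensemble $Q=\sum_iq_i\delta_{x_i}$, the potential is $\max_i(b(\cdot,x_i)-a_i)$ up to a constant, where $(a_i)$ minimizes the convex function $\sum_iq_ia_i+\int\max_i(b(\cdot,x_i)-a_i)\,d\nu$.

### 4.1 Euclidean spaces

Recall that the energy score is
$$S_{\mathrm E}(Q,x):=\int|y-x|\,dQ(y)-\frac12\iint|y-y'|\,dQ(y)\,dQ(y').$$
For $d=1$ it is the continuous ranked probability score (CRPS). The transport score is a different multivariate extension of the CRPS.

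**Theorem 4.2.** *In setting (E), $S_*$ is strictly proper and has the following properties:*

*i) It is 1-Lipschitz in $x$, invariant under Euclidean motions, and homogeneous of degree one. Moreover $S_*(\delta_y,x)=|x-y|$, and $S_*$ is the CRPS for $d=1$.*

*ii) For all $P,Q$ we have $d^{-1}D_{S_{\mathrm E}}(P,Q)\le D_*(P,Q)\le2W(P,Q)$.*

*iii) If $\Pi$ is the nearest-point projection onto a closed ball of radius $R$, then for all $P,Q$,*
$$D_*(P,Q)\ge\frac{W(P\circ\Pi^{-1},Q\circ\Pi^{-1})^2}{2dR}.$$
*In particular, $D_*\ge W^2/(2dR)$ for measures on this ball.*

*iv) If any scoring rule on this ball is 1-Lipschitz in $x$ and has $D_S\ge aW^2$ with $a>0$, then $a\le C/(dR)$.*

Propriety of $S_*$ is Kantorovich duality. The underlying objective is used in vector quantile regression by Carlier et al. (2016), and $H_*$ is the maximal correlation functional of Ekeland et al. (2012). Mensch et al. (2019) derived other losses from entropic transport.

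Part *iii)* is a strong convexity property of the quadratic transport cost. Carlier et al. (2024), building on Delalande and Mérigot (2023), proved such a property for more general $\nu$ with the sixth power of the quadratic Wasserstein distance. Our proof uses an integration by parts familiar from perturbed maximization in online learning, see Abernethy et al. (2014). Suggala and Netrapalli (2020) have a dual estimate for exponential perturbations, with a higher power of $d$. We therefore claim no priority for Euclidean strong convexity as such. What matters here is the resulting score and its optimal dependence on $d$.

### 4.2 Spheres, tori and other closed manifolds

**Theorem 4.3.** *In setting (M), let $\Delta:=\operatorname{diam}X$ and suppose that the sectional curvatures are at least $-(s/\Delta)^2$, where $s\ge0$. Put $L:=d\sinh(2s)/(2s)$, with $L:=d$ for $s=0$. Then $S_*$ is continuous, strictly proper and invariant under isometries, $\operatorname{osc}S_*\le\Delta^2$, and*
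$$\frac{W(P,Q)^2}{2L}\le D_*(P,Q)\le2\Delta\,W(P,Q)\qquad\text{for all }P,Q\in\mathcal M_1(X).$$

No regularity of $P$ or $Q$ is required. Together with Section 3, this gives the following comparison.

**Corollary 4.4.** *Let $d\ge1$ and $0<\varepsilon\le c$, and consider proper scoring rules on $\mathbb S^d$ with $\operatorname{osc}S\le1$.*

*i) The rule $S=S_*/\pi^2$ has $\omega_S(\varepsilon)\ge\varepsilon^2/(2\pi^2d)$.*

*ii) Every such rule has $\omega_S(\varepsilon)\le C\varepsilon^2/d$.*

*iii) Every such kernel score has $\omega_S(\varepsilon)\le(4\varepsilon)^d$.*

*On the flat torus $(\mathbb R/2\pi\mathbb Z)^d$ the optimal order is $\varepsilon^2/d^2$, and it is attained by $S_*/(\pi^2d)$.*

## 5 Proofs

### 5.1 Proofs related to Sections 1 and 3.1

We begin with the obstruction.

**Lemma 5.1.** *Let $S$ be a proper scoring rule on a finite $r$-separated space $T$ with $|T|\ge2$. Then*
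$$\omega_S(\varepsilon)\le C\,\frac{\varepsilon^2\operatorname{osc}H_S}{\gamma_2(T)^2},\qquad0<\varepsilon\le cr.$$

*Proof.* Write $\gamma:=\gamma_2(T)$, take the tree of Theorem 2.1, and let $n\ge\log|T|$ be an integer. Choose independent symmetric signs $\sigma_{j,B}$ for $j=1,\dots,n$ and all nodes $B$ other than the root. For a leaf $x$ put
$$f_j(x):=\frac38\sum_{(A,B)}r_A\sigma_{j,B},$$
where the sum is over the parent–child pairs on the path to $x$. If the paths to $x$ and $y$ separate at $A$, then
$$|f_j(x)-f_j(y)|\le\frac38\cdot2\sum_{i\ge0}4^{-i}r_A=r_A\le\rho(x,y).$$
Thus $f_j$ is 1-Lipschitz on the leaves.

Starting at the root, repeatedly move to the child $B$ that maximizes $\sum_j\sigma_{j,B}$, breaking ties in a fixed order. Let $Y$ be the leaf reached. The event that a node is visited is independent of the signs of its children. Hence (6) and Theorem 2.1 give a universal $c_1>0$ with
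$$\mathbb E\sum_{j=1}^nf_j(Y)\ge c\sqrt n\ \mathbb E\sum_{A\text{ visited}}r_A\sqrt{\log K_A}\ge c_1\gamma\sqrt n.$$

Let $P_j$ be the conditional law of $Y$ given the signs with first index at most $j$. Then $(P_j)_{j=0}^n$ is a martingale, $\mathbb Ef_j(Y)=\mathbb E\int f_j\,dP_j$, and $\mathbb E\int f_j\,dP_{j-1}=0$. Consequently,
$$\sum_{j=1}^n\mathbb E\,W(P_j,P_{j-1})\ge c_1\gamma\sqrt n.$$
Applying (3) conditionally at each step, and then (4), we obtain
$$\operatorname{osc}H_S\ge\sum_{j=1}^n\mathbb E\,D_S(P_j,P_{j-1})\ge\omega_S(\varepsilon)\Bigl(\frac{c_1\gamma\sqrt n}{\varepsilon}-n\Bigr).$$

Put $y:=(c_1\gamma/(2\varepsilon))^2$ and $n:=\lfloor y\rfloor$. For $\varepsilon\le\min(1,c_1/4)\,r$, inequality (5) gives $y\ge2\log_2|T|$, so that $n\ge y/2\ge\log|T|$. The last bracket is at least $n\geq y/2$, which proves the claim. ∎

**Lemma 5.2.** *If $X$ is a compact metric space and $D_S\ge aW^2$ with $a>0$, then $a\gamma_2(X)^2\le C\operatorname{osc}H_S$.*

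*Proof.* Lemma 5.1 gives this bound for all finite $T\subset X$, so it suffices to show $\gamma_2(X)\le\sup_T\gamma_2(T)$. Take finite $1/k$-dense sets $F_k$ and admissible sequences $(T_n^k)_n$ in $F_k$ that attain $\gamma_2(F_k)$ up to $1/k$. Along a diagonal subsequence, each $T_n^k$ converges in Hausdorff distance to a set $T_n$, and $(T_n)$ is admissible. Given $x\in X$, choose $x_k\in F_k$ with $x_k\to x$. Then $\rho(x_k,T_n^k)\to\rho(x,T_n)$, and Fatou's lemma finishes the proof. ∎

The next lemma removes the need for a boundedness assumption.

**Lemma 5.3.** *Let $S$ be a proper scoring rule on a measurable space. There are $t\in(0,1]$, $P_0\in\mathcal M_1(X)$ and a proper scoring rule $S'$ with bounded entropy such that $D_{S'}(P,Q)=D_S(P^t,Q^t)$, where $P^t:=(1-t)P_0+tP$.*

*Proof.* Each $S(Q,\cdot)$ is bounded, since otherwise it would not be integrable with respect to some measure $\sum_j2^{-j}\delta_{x_j}$. Thus $H_S$ is bounded above and upper semicontinuous in total variation. The closed sets $\{H_S\ge-k\}$, $k\in\mathbb N$, cover the complete metric space $(\mathcal M_1(X),\|\cdot\|_{\mathrm{TV}})$. By Baire's theorem one of them contains a closed ball, say with centre $P_0$ and radius $2t$. Define
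$$S'(Q,x):=tS(Q^t,x)+(1-t)\int S(Q^t,y)\,dP_0(y).$$
Then $\int S'(Q,\cdot)\,dP=\int S(Q^t,\cdot)\,dP^t$. This gives the formula for $D_{S'}$ and shows that $H_{S'}(P)=H_S(P^t)$ is bounded. ∎

We now turn to the construction.

**Lemma 5.4.** *Let $(T_n)$ be admissible with $0<G:=\sup_x\sum_n2^{n/2}\rho(x,T_n)<\infty$. Then there is a jointly measurable scoring rule $S$ with*
$$W^2\le36G\,D_S,\qquad|S|\le36G,\qquad\operatorname{Var}_P\bigl(S(Q,\cdot)-S(P,\cdot)\bigr)\le54G\,D_S(P,Q).$$
*It is continuous if the series defining $G$ converges uniformly.*

*Proof.* For $y\in T_n$ let $a_{n,y}(x)$ be proportional to $(\rho(x,T_n)+2^{-n}G-\rho(x,y))_+$, normalized so that $\sum_{y\in T_n}a_{n,y}(x)=1$. These functions are continuous. An *edge of level $n$* is a triple $e=(n,y,z)$ with $y\in T_n$ and $z\in T_{n+1}$. For such an edge put
$$|e|:=\rho(y,z),\qquad\lambda_e:=2^{-n/2}|e|,\qquad\chi_e:=a_{n,y}\,a_{n+1,z}+2^{-4\cdot2^n}.$$
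In sums over edges, $n$ denotes the level of $e$.

If $a_{n,y}(x)a_{n+1,z}(x)>0$, then $|e|\le\rho(x,T_n)+\rho(x,T_{n+1})+\frac32\,2^{-n}G$. Moreover, there are at most $2^{3\cdot2^n}$ edges of level $n$, and $|e|\le\operatorname{diam}X\le2G$. Therefore, for all $x$,
$$\sum_e2^n\lambda_e\chi_e(x)\le7G+2G\sum_n2^{n/2-2^n}\le9G.\tag{8}$$

Write $p_e:=\int\chi_e\,dP$ and $q_e:=\int\chi_e\,dQ$, and define
$$S(Q,x):=\sum_e\lambda_e\bigl(q_e-\chi_e(x)\log q_e\bigr).$$
Since $2^{-4\cdot2^n}\le q_e\le2$, we have $|\log q_e|\le3\cdot2^n$. By (8) the series converges absolutely and $|S|\le36G$. Its terms are continuous. The same estimates show that it converges uniformly if the series defining $G$ does. The divergence is
$$D_S(P,Q)=\sum_e\lambda_eh_e,\qquad h_e:=p_e\log\frac{p_e}{q_e}-p_e+q_e\ge\frac{(p_e-q_e)^2}{2(p_e+q_e)},$$
where the inequality follows from Taylor's formula in $p_e$.

Let $f$ be 1-Lipschitz and put $f_n:=\sum_{y\in T_n}f(y)a_{n,y}$. Then $f_0$ is constant, $f_n\to f$ uniformly, and
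$$f_{n+1}-f_n=\sum_{y\in T_n}\sum_{z\in T_{n+1}}\bigl(f(z)-f(y)\bigr)a_{n,y}\,a_{n+1,z}.$$
Integrating with respect to $P-Q$ gives $W(P,Q)\le\sum_e|e|\,|p_e-q_e|$. By the Cauchy–Schwarz inequality and (8),
$$W(P,Q)^2\le D_S(P,Q)\sum_e2\cdot2^n\lambda_e(p_e+q_e)\le36G\,D_S(P,Q).$$

Finally, put $t_e:=\log(p_e/q_e)$, so that $|t_e|\le4\cdot2^n$. The elementary inequality $t-1+e^{-t}\ge t^2/(2+|t|)$ gives $p_et_e^2\le6\cdot2^nh_e$. Up to a constant, $S(Q,\cdot)-S(P,\cdot)$ equals $\sum_e\lambda_et_e\chi_e$. The Cauchy–Schwarz inequality and (8) yield
$$\int\Bigl(\sum_e\lambda_et_e\chi_e\Bigr)^2dP\le9G\sum_e2^{-n}\lambda_ep_et_e^2\le54G\,D_S(P,Q).\qquad∎$$

**Proof of Theorem 1.1.** We may assume that $X$ has at least two points.

*i) ⇒ ii).* The rule $S'$ of Lemma 5.3 has bounded entropy and satisfies $D_{S'}\ge t^2W^2$. Lemma 5.2 gives $\gamma_2(X)<\infty$. Applied to $S$ itself, it gives $\operatorname{osc}S\ge\operatorname{osc}H_S\ge c\gamma_2(X)^2$.

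*ii) ⇒ i).* Apply Lemma 5.4 with $G\le2\gamma_2(X)$ and multiply the resulting rule by $36G$. This gives *i)* and (2). Now average $S(Q\circ g^{-1},gx)$ over the Haar probability measure of the compact isometry group of $X$. The result is invariant and retains the bounds on the divergence and the oscillation. It retains the variance bound by Jensen's inequality. ∎

**Proof of Theorem 3.1.** *i).* Restrict $S$ to $T$ and apply Lemma 5.1.

*ii).* On the finite space $T$, Lemma 5.4 and rescaling give a continuous rule $S_T$ with $\operatorname{osc}S_T\le1$ and $D_{S_T}\ge cW^2/\gamma_2(T)^2$. By maximality, $\rho(x,T)<r$ for all $x\in X$. Normalizing the functions $(r-\rho(\cdot,y))_+$ therefore gives a continuous partition of unity $(a_y)_{y\in T}$. Put
$$\tilde Q:=\sum_{y\in T}\Bigl(\int a_y\,dQ\Bigr)\delta_y,\qquad S(Q,x):=\sum_{y\in T}a_y(x)S_T(\tilde Q,y).$$
Then $S$ is continuous, $\operatorname{osc}S\le1$, and $D_S(P,Q)=D_{S_T}(\tilde P,\tilde Q)$. Since $W(Q,\tilde Q)\le r$, the inequality $W(P,Q)\ge\varepsilon\ge4r$ implies $W(\tilde P,\tilde Q)\ge\varepsilon/2$. ∎

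**Proof of Theorem 3.2.** *iii) ⇒ i)* is Lemma 5.4.

*i) ⇒ ii).* The entropy is uniformly continuous on the compact space $(\mathcal M_1(X),W)$. Its oscillation on $\mathcal M_1(B(x,r))$ thus tends to zero uniformly in $x$. Apply Lemma 5.2 to these balls.

*ii) ⇒ iii).* For each $k\ge1$, cover $X$ by finitely many, say $m_k$, balls with $\gamma_2<2^{-k}$. Taking unions of admissible sequences for these balls gives sets $U_{k,n}$ with
$$|U_{k,n}|\le m_k2^{2^n},\qquad\sup_x\sum_n2^{n/2}\rho(x,U_{k,n})\le2^{-k}.$$
Let $T_0$ be a single point. Let $T_{n+1}$ be the union of those $U_{k,n}$ with $m_1+\dots+m_k\le2^{2^n}$, or $T_0$ if there is none. This sequence is admissible. For each $k$ and all sufficiently large $n_0$, we have $\sup_x\sum_{n\ge n_0}2^{n/2}\rho(x,T_n)\le\sqrt2\cdot2^{-k}$. ∎

**Proof of Corollary 3.3.** Choose points $x_1,x_2,\dots$ in pairwise disjoint measurable sets, and let $S'$ and $t$ be as in Lemma 5.3. Equip $\{x_1,\dots,x_K\}$ with the discrete metric, for which $2W$ is the total variation distance. By Lemma 5.1 and (5), there is a universal $c_0>0$ such that $\omega_{S'}(c_0)=O(1/\log K)$ on this set. Since $\|P^t-Q^t\|_{\mathrm{TV}}=t\|P-Q\|_{\mathrm{TV}}$, the claim follows with $\varepsilon=2c_0t$ by letting $K\to\infty$. ∎

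### 5.2 Proofs related to Section 3.2

**Proof of Proposition 3.4.** Let $P$ be uniform on a $4\varepsilon$-separated set of $N:=N(4\varepsilon)$ points. Let $P_n$ be the empirical measure of $n:=\lfloor N/2\rfloor\ge N/3$ independent draws from $P$. It misses at least half of the points, so $W(P_n,P)\ge2\varepsilon$ and $\omega_S(\varepsilon)\le\mathbb E\,D_S(P_n,P)$.

*i).* For independent $Y,Y'$ with law $P$,
$$\mathbb E\,D_S(P_n,P)=\frac1{4n}\mathbb E\|\Phi(\delta_Y)-\Phi(\delta_{Y'})\|^2=\frac1{2n}\mathbb E\,D_S(\delta_Y,\delta_{Y'})\le\frac1{2n}.$$

*ii).* The entropy $H_S(P_n)$ is the average of $s$ over all $(m+1)$-tuples of draws. Tuples with distinct indices have mean $H_S(P)$, and the others form a fraction of at most $m(m+1)/(2n)$. By (3), $\mathbb E\,D_S(P_n,P)\le m^2/n$. ∎

### 5.3 Proofs related to Section 4

By (7), $H_*(P)=\int b(u,\tau_P(u))\,d\nu(u)$. Integrating $S_*(Q,\tau_P(u))\ge b(u,\tau_P(u))-\varphi_Q(u)$ shows that $S_*$ is proper.

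Let $\ell:=1$ in (E) and $\ell:=\Delta$ in (M). Each $b(u,\cdot)$ is $\ell$-Lipschitz, and hence so is $S_*(Q,\cdot)$, which is finite because $\varphi_Q$ is bounded below. Therefore
$$D_*(P,Q)\le D_*(P,Q)+D_*(Q,P)=\int\bigl(S_*(Q,\cdot)-S_*(P,\cdot)\bigr)\,d(P-Q)\le2\ell\,W(P,Q).\tag{9}$$

For the lower bounds, given $x_1,\dots,x_K\in X$, $a_1,\dots,a_K\in\mathbb R$ and $\beta>0$, put
$$\pi_i(u):=\frac{e^{\beta(b(u,x_i)-a_i)}}{\sum_je^{\beta(b(u,x_j)-a_j)}}.$$

**Lemma 5.5.** *Let $v:X\to\mathbb R$ be bounded and continuous. Suppose that, for all choices of $K$, $x_i$, $a_i$ and $\beta$,*
$$I(v):=\frac\beta2\int\sum_{i,j}\pi_i\pi_j\bigl(v(x_i)-v(x_j)\bigr)^2\,d\nu\le\Lambda.$$
*Then $\bigl(\int v\,d(P-Q)\bigr)^2\le2\Lambda\,D_*(P,Q)$ for all $P,Q$.*

*Proof.* Fix $Q$ and define
$$\kappa(t):=\int\sup_{x\in X}\bigl(b(u,x)-S_*(Q,x)-tv(x)\bigr)\,d\nu(u),\qquad t\in\mathbb R.$$
For $t=0$ the integrand equals $\varphi_Q$ almost surely, by (7). Thus $\kappa(0)=0$, and $\kappa$ is finite because $v$ is bounded. Choosing $x=\tau_P(u)$ in the supremum gives
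$$\kappa(t)\ge-D_*(P,Q)-t\int v\,dP.\tag{10}$$

Let $(x_i)$ be dense in $X$ and put
$$\kappa_{K,\beta}(t):=\frac1\beta\int\log\sum_{i=1}^Ke^{\beta(b(u,x_i)-S_*(Q,x_i)-tv(x_i))}\,d\nu(u).$$
Its second derivative is $I(v)$ for $a_i=S_*(Q,x_i)+tv(x_i)$. Hence $\kappa_{K,\beta}(t)-\Lambda t^2/2$ is concave. Letting first $\beta\to\infty$ and then $K\to\infty$, by monotone convergence, shows that $\kappa(t)-\Lambda t^2/2$ is concave.

Consequently $\kappa(t)\le\alpha t+\Lambda t^2/2$ for some $\alpha\in\mathbb R$ and all $t$. Inequality (10) with $P=Q$ forces $\alpha=-\int v\,dQ$. Inequality (10) for general $P$ now gives
$$D_*(P,Q)\ge t\int v\,d(Q-P)-\Lambda t^2/2,$$
and it remains to maximize over $t$. ∎

**Proof of Theorem 4.2.** *i).* Let $g(x)=z+\lambda Ox$ with $\lambda>0$ and $O$ orthogonal. Then $\varphi_{Q\circ g^{-1}}(u)=\langle z,u\rangle+\lambda\varphi_Q(O^{\top}u)$, so $S_*(Q\circ g^{-1},gx)=\lambda S_*(Q,x)$. Also $\varphi_{\delta_y}(u)=\langle u,y\rangle$, which gives $S_*(\delta_y,x)=|x-y|$.

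For $d=1$, let $F$ be the distribution function of $Q$. Then $\varphi_Q'(u)=F^{-1}((1+u)/2)$ almost everywhere. Thus $S_*(Q,\cdot)$ has derivative $2F-1$ almost everywhere, as does the CRPS. Both have $Q$-mean $\int_0^1(2p-1)F^{-1}(p)\,dp$, so they coincide.

For the next two parts, suppose that a bounded map $V:\mathbb R^d\to\mathbb R^d$ satisfies
$$\bigl(v(x)-v(y)\bigr)^2\le\langle V(x)-V(y),x-y\rangle\qquad\text{for all }x,y.\tag{11}$$
Since $\nabla\pi_i=\beta\pi_i(x_i-\sum_j\pi_jx_j)$, we have
$$\operatorname{div}\sum_i\pi_iV(x_i)=\frac\beta2\sum_{i,j}\pi_i\pi_j\langle V(x_i)-V(x_j),x_i-x_j\rangle.$$
Let $\sigma$ be the uniform distribution on the unit sphere. The divergence theorem gives
$$I(v)\le\int\operatorname{div}\sum_i\pi_iV(x_i)\,d\nu\le d\int\sup_x\langle V(x),\theta\rangle\,d\sigma(\theta).\tag{12}$$

*iii).* Let $z$ be the centre of the ball and let $f$ be 1-Lipschitz. The projection satisfies $|\Pi x-\Pi y|^2\le\langle\Pi x-\Pi y,x-y\rangle$, so (11) holds for $v=f\circ\Pi$ and $V=\Pi-z$. By (12), $I(v)\le dR$. Apply Lemma 5.5 and take the supremum over $f$. Strict propriety follows because $R$ is arbitrary.

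*ii).* The upper bound is (9). For the lower bound, fix a unit vector $e$ and a continuous function $h$ on $\mathbb R$ with compact support, and put
$$v(x):=\int_{-\infty}^{\langle e,x\rangle}h(t)\,dt,\qquad V(x):=\Bigl(\int_{-\infty}^{\langle e,x\rangle}h(t)^2\,dt-\frac12\|h\|_2^2\Bigr)e.$$
The Cauchy–Schwarz inequality gives (11). With $\mu:=\int|\theta_1|\,d\sigma(\theta)$, inequality (12) yields $I(v)\le d\mu\|h\|_2^2/2$.

Let $F_e$ and $G_e$ be the distribution functions of $\langle e,\cdot\rangle$ under $P$ and $Q$. Then $\int v\,d(P-Q)=\int h\,(G_e-F_e)$, so Lemma 5.5 gives $\|F_e-G_e\|_2^2\le d\mu\,D_*(P,Q)$. The left-hand side is the CRPS divergence of the projected measures. Since $\mu|x|=\int|\langle e,x\rangle|\,d\sigma(e)$, its average over $e$ is $\mu D_{S_{\mathrm E}}(P,Q)$.

*iv).* The entropy of such a rule is 1-Lipschitz with respect to $W$, so $\operatorname{osc}H_S\le2R$. By comparing volumes, the ball contains an $R/2$-separated set $T$ with $|T|\ge2^d$. Lemma 5.1 and (5) give $a\,dR^2\le CR$. ∎

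**Proof of Theorem 4.3.** Invariance follows from the uniqueness of $\varphi_Q$. Since $-\Delta^2/2\le b\le0$, we have $\operatorname{osc}\varphi_Q\le\Delta^2/2$ and hence $S_*\le\Delta^2/2$. Also $S_*(Q,x)\ge\int b(u,x)\,d\nu(u)\ge-\Delta^2/2$. The upper bound on $D_*$ is (9).

For continuity, let $Q_j\to Q$. The potentials $\varphi_{Q_j}$ are uniformly bounded and uniformly Lipschitz. Let $\varphi$ be a uniform limit of a subsequence and put $\psi(x):=\sup_u(b(u,x)-\varphi(u))$. As $H_*$ is Lipschitz with respect to $W$, we get $\int\psi\,dQ=H_*(Q)$. The inequality $\varphi(u)+\psi(\tau_Q(u))\ge b(u,\tau_Q(u))$ is therefore an equality almost surely. At almost every $u$, both $\varphi$ and $\varphi_Q$ are thus touched from below by $b(\cdot,\tau_Q(u))$ plus a constant. This function is semiconvex, so $\nabla\varphi(u)=\nabla\varphi_Q(u)$ wherever both gradients exist. Hence $\varphi=\varphi_Q$, and $S_*(Q_j,\cdot)\to S_*(Q,\cdot)$ uniformly.

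For the lower bound, write $b_i:=b(\cdot,x_i)$. For almost all $u$, the vector $\nabla b_i(u)$ is the initial vector of the minimal geodesic from $u$ to $x_i$, and it has length at most $\Delta$. In the model space of curvature $-(s/\Delta)^2$, the exponential map is Lipschitz with constant $\sinh(s)/s$ on the ball of radius $\Delta$. Toponogov's hinge comparison theorem therefore gives
$$\rho(x_i,x_j)\le\frac{\sinh s}{s}\,|\nabla b_i(u)-\nabla b_j(u)|.\tag{13}$$
By the Laplacian comparison theorem, the distributional Laplacian of $\rho(\cdot,x_i)^2/2$ is at most $d\,s\coth s$. That is,
$$\int\langle\nabla g,\nabla b_i\rangle\,d\nu\le d\,s\coth s\int g\,d\nu\tag{14}$$
for every Lipschitz function $g\ge0$. For these two theorems see Petersen (2016) and Schoen and Yau (1994, Chapter I). For $s=0$, the factors $\sinh(s)/s$ and $s\coth s$ are read as 1.

The functions $\pi_i$ are Lipschitz, and $\nabla\pi_i=\beta\pi_i(\nabla b_i-\sum_j\pi_j\nabla b_j)$ almost everywhere. Hence
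$$\sum_i\langle\nabla\pi_i,\nabla b_i\rangle=\frac\beta2\sum_{i,j}\pi_i\pi_j|\nabla b_i-\nabla b_j|^2.$$
If $v$ is 1-Lipschitz, then (13), (14) and $\sum_i\pi_i=1$ give
$$I(v)\le\Bigl(\frac{\sinh s}{s}\Bigr)^2\sum_i\int\langle\nabla\pi_i,\nabla b_i\rangle\,d\nu\le\Bigl(\frac{\sinh s}{s}\Bigr)^2d\,s\coth s=L.$$
Lemma 5.5 yields $W^2\le2LD_*$, and with it strict propriety. ∎

**Proof of Corollary 4.4.** Part *i)* is Theorem 4.3 with $s=0$ and $\Delta=\pi$. A cap of radius $r\le\pi/2$ in $\mathbb S^d$ has normalized volume at most $\frac12\sin^dr$, so $N(r)\ge2r^{-d}$. Taking $r=1/2$, part *ii)* follows from Theorem 3.1 and (5). Taking $r=4\varepsilon$, part *iii)* follows from Proposition 3.4.

For the torus, Theorem 4.3 with $s=0$ and $\Delta=\pi\sqrt d$ gives $\omega_S(\varepsilon)\ge\varepsilon^2/(2\pi^2d^2)$. By the Gilbert–Varshamov bound, $\{0,\pi\}^d$ contains a $(\pi\sqrt d/2)$-separated set with at least $e^{d/8}$ points. Theorem 3.1 and (5) give the matching upper bound. ∎
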